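\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\cs}{\mathbin{\#}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Quasipositive minimal braids via connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hayden's theorem that a quasipositive link can be represented by a quasipositive braid with the least possible number of strands. The earlier proof goes through the Generalized Jones Conjecture and the braid foliations of certain annuli. We instead tag each transverse stabilization with an unknot. This turns it into a prime summand, which the Birman--Menasco composite braid theorem splits off. The Generalized Jones Conjecture follows as a corollary.
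\end{abstract}

\maketitle

\section{Introduction}

A closed braid is \emph{quasipositive} if it is the closure of a product of conjugates $\omega\sigma_j\omega^{-1}$ of the positive standard generators, and an oriented link is \emph{quasipositive} if such a braid represents it. By work of Rudolph \cite{Ru83} and Boileau--Orevkov \cite{BO}, these are exactly the links that complex curves cut out transversely on the unit sphere of $\cc^2$. Call a closed braid \emph{minimal} if its number of strands is the braid index of its link type. Orevkov \cite{Or} asked how the two notions interact.

\begin{question}\label{ques}
Must a minimal braid that represents a quasipositive link be quasipositive?
\end{question}

Etnyre and Van Horn-Morris \cite{EV} gave a positive answer for fibered strongly quasipositive links. For general quasipositive links, Hayden \cite{Hay} obtained the following result, which we reprove in this note.

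\begin{theorem}\label{thm:main}
Every quasipositive link is represented by a closed braid that is both quasipositive and minimal.
\end{theorem}

Hayden's argument uses the Generalized Jones Conjecture, proved by Dynnikov--Prasolov \cite{DP} and LaFountain--Menasco \cite{LM}. It also uses both halves of the latter proof: the construction of embedded annuli between stabilizations of two braids, and the simplification of the braid foliations on those annuli. We need none of these, and we construct no surface. In their place we use the 1990 theorem of Birman and Menasco \cite{BM} that a closed braid representing a composite link becomes visibly composite after exchange moves. That theorem is proved by foliating a sphere, but we use only its statement, which says nothing about writhe or positivity. As in \cite{Hay}, quasipositivity enters through the slice-Bennequin inequality and a theorem of Orevkov.

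The idea is as follows. A negative stabilization is a connected sum with the unknot $\sigma_1^{-1}$, a summand that the link type does not record. We therefore add the braid axis of $\sigma_1^{-1}$ as an extra component. The summand becomes a prime link, so the composite braid theorem can find it again after any transverse isotopy. A self-linking computation then shows that each such summand costs the original braid a strand. Call a closed braid \emph{maximal} if it has the largest self-linking number among closed braids of its link type. Counting strands gives the following statement, from which Theorem~\ref{thm:main} is immediate.

\begin{theorem}\label{thm:max}
Every minimal closed braid is maximal, and every maximal closed braid is transversely isotopic to a minimal one.
\end{theorem}

In particular, we recover the Generalized Jones Conjecture, which compares the writhe $w$ with the number of strands $n$.

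\begin{corollary}\label{cor:jones}
If $\beta_0$ is minimal and $\beta$ has the same link type, then $|w(\beta)-w(\beta_0)|\le n(\beta)-n(\beta_0)$.
\end{corollary}

These statements are known \cite{DP,LM,Hay}. What is new is the tagging argument, in particular Proposition~\ref{prop:key}. The plan of stabilizing two braids with opposite signs and then removing the stabilizations comes from \cite{DP,LM}. The composite braid theorem was applied to transverse connected sums by Wrinkle \cite{Wr} and Kawamuro \cite{Ka}. Our tag is a link of two unknots that cannot both be maximal, a phenomenon observed for Legendrian links by Mohnke \cite{Mo}.

Section~\ref{sec:background} collects the standard tools, and Section~\ref{sec:minimal} contains the proofs.

\section{Background}\label{sec:background}

We work in $\rr^3$ with cylindrical coordinates and the contact structure $\xi=\ker(dz+r^2d\theta)$. A closed braid is a link along which $\theta'>0$, considered up to isotopy through such links. Compressing the $z$-direction makes it transverse to $\xi$, in a well-defined transverse isotopy class. A \emph{sub-braid} is a union of components, possibly empty. We write $b(\beta)$ for the braid index of the link type of $\beta$, and $m(\beta)$ for the mirror braid. Bennequin's formula \cite{Be} for the self-linking number, $\slk(\beta)=w(\beta)-n(\beta)$, gives
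\begin{equation}\label{eq:mirror}
\slk(\beta)+\slk(m(\beta))=-2n(\beta).
\end{equation}
A positive stabilization preserves the transverse isotopy class, and a negative one lowers $\slk$ by $2$. Transverse isotopies extend to ambient contact isotopies \cite[Theorem~2.6.12]{Ge}.

We use two facts about quasipositivity. The first holds because the slice-Bennequin inequality is sharp for quasipositive braids.

\begin{theorem}[Rudolph \cite{Ru93}]\label{thm:rudolph}
Quasipositive closed braids are maximal.
\end{theorem}

The second is the invariance of quasipositivity under positive stabilization and destabilization, restated by means of the transverse Markov theorem \cite{OS,Wr}.

\begin{theorem}[Orevkov \cite{Or}]\label{thm:orevkov}
A closed braid that is transversely isotopic to a quasipositive closed braid is quasipositive.
\end{theorem}

We also need the contact form of Markov's theorem; see \cite[Appendix]{OS} for the case of links.

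\begin{theorem}[Fuchs--Tabachnikov \cite{FT}]\label{thm:ft}
Two closed braids of the same link type become transversely isotopic after suitable negative stabilizations of each.
\end{theorem}

For $\alpha\in B_p$ and $\beta\in B_q$, let $\beta^{[k]}$ be $\beta$ with all its indices raised by $k$, and put
\[
\alpha\sqcup\beta=\alpha\beta^{[p]}\in B_{p+q},\qquad \alpha\cs\beta=\alpha\beta^{[p-1]}\in B_{p+q-1}.
\]
These represent the split union and the connected sum. By conjugating first, we can join any component of $\alpha$ to any component of $\beta$. A negative stabilization of $\alpha$ is $\alpha\cs\sigma_1^{-1}$.

An \emph{exchange move} passes between $P\sigma_{n-1}Q\sigma_{n-1}^{-1}$ and $P\sigma_{n-1}^{-1}Q\sigma_{n-1}$, where $P,Q\in B_{n-1}$. It preserves $w$, $n$ and the transverse isotopy class \cite[Lemma~1]{BW}. On a sub-braid it induces either an exchange move or no change.

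\begin{theorem}[Birman--Menasco \cite{BM}]\label{thm:bm}
If a closed braid $X$ represents a split or composite link, then conjugations and exchange moves take $X$ to a braid $X_1\sqcup X_2$ or $X_1\cs X_2$ with $n(X_1),n(X_2)<n(X)$.
\end{theorem}

The prime factors of a link, counted with multiplicity over its non-split pieces, are uniquely determined \cite{Has}.

We close the section with two standard arguments, adapted to our setting. For the first, compare \cite{EH,Ka,Wr}.

\begin{lemma}\label{lem:sum}
The transverse isotopy classes of $\alpha\sqcup\beta$ and $\alpha\cs\beta$ depend only on those of $\alpha$ and $\beta$ and, for $\alpha\cs\beta$, on the components that are joined.
\end{lemma}

\begin{proof}
Conjugation by a half twist reverses the order of the summands, so it suffices to vary $\beta$. The dilations $(r,\theta,z)\mapsto(\varepsilon r,\theta,\varepsilon^2z)$ preserve $\xi$ and take closed braids to closed braids. We may thus place $\alpha$ innermost and shrink it toward the origin. For $\alpha\cs\beta$, let the shared strand rise as it enters and leaves $\alpha$, and push these two short arcs radially onto the $z$-axis.

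The link is now obtained from a transverse copy of $\beta$ by inserting a fixed tangle, dilated to be as small as we like, into a Darboux chart. The chart misses $\beta$ in the first case and meets it in the $z$-axis in the second. Any two such charts (on the same component, in the second case) are isotopic through such charts after shrinking: slide them to a common center and conjugate the transition map by dilations until it is linear, as in \cite[Theorem~2.6.7]{Ge}. So the choice of chart is immaterial, and a contact isotopy moving $\beta$ carries the whole construction along.
\end{proof}

The second is Bennequin's braiding procedure \cite[Theorem~8]{Be}, also used in \cite{OS}. We repeat it to check that it respects a sublink that is already braided.

\begin{lemma}\label{lem:braid}
Let $T$ be a transverse link with a sublink that is a closed braid. Then $T$ can be transversely isotoped to a closed braid in such a way that this sublink remains a closed braid throughout.
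\end{lemma}

\begin{proof}
Perturb $T$ off the axis, and call a point \emph{bad} if $\theta'\le0$ there. Since $z'+r^2\theta'>0$, the bad points lie in the interiors of finitely many disjoint arcs on which $z'>0$. Each of these arcs is a graph over $z$, and a rising graph is transverse exactly when $1+r^2\,d\theta/dz>0$. It suffices to rid one such arc $I$ of bad points, while the other arcs remain rising and no bad point appears outside them.

Call a point of $I$ \emph{shadowed} if the horizontal segment from it to the axis meets $T$ again. In general position there are finitely many shadowed points. Each is a crossing in the $(\theta,z)$-projection between graphs $\theta=f(z)$ and $\theta=f_1(z)$, at radii $r>r_1$ and some height $z_0$. Suppose that such a point is bad. Choose a function $g$, supported very near $z_0$, with
\[
g(z_0)=0,\qquad g'(z_0)>-f'(z_0),\qquad g'\ge-\eta.
\]
Add $g$ to $f$, and also to $f_1$ if the inner branch is rising. For small $\eta>0$ this is a transverse isotopy that creates no bad point outside the chosen arcs. The two branches still cross only once. Indeed, either their difference is unchanged, or the inner branch is falling, and then transversality gives $f_1'<-1/r_1^2<-1/r^2<(f+g)'$. In this way we arrange that no bad point of $I$ is shadowed.

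The bad points of $I$ now lie inside finitely many disjoint unshadowed subarcs. Write one of them as $z\mapsto u(z)=re^{i\theta}$. First replace $u$ by $\lambda u$, where $0<\lambda(z)\le1$ equals $1$ near the ends and equals a small constant $\varepsilon$ on an interval $K$ with the bad points in its interior. This radial push misses the rest of $T$ and preserves transversality. Then replace $\varepsilon u$ on $K$ by $\varepsilon ue^{i\psi}$. Here $\psi(z)$ increases from $0$ to a multiple of $2\pi$, is constant near the ends of $K$, and satisfies $(\theta+\psi)'>0$. The straight-line homotopy from $\varepsilon u$ to $\varepsilon ue^{i\psi}$ consists of graphs of $C^1$-norm $O(\varepsilon)$. For small $\varepsilon$ these are transverse and miss the rest of $T$. The new subarc has no bad points.
\end{proof}

\section{Quasipositive minimal braids}\label{sec:minimal}

Our tag is the closed $3$-braid
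\[
\kappa=\sigma_1^{-1}\cdot\sigma_2\sigma_1^2\sigma_2=(\sigma_1^{-1}\sigma_2\sigma_1)\,\sigma_1\sigma_2 .
\]
By the first expression, $\kappa$ consists of the $2$-braid $\sigma_1^{-1}$ and a $1$-braid that links it twice. By the second, $\kappa$ is quasipositive, hence maximal, with $\slk(\kappa)=0$. A link of two unknots with nonzero linking number is prime, since in any decomposition one summand is a knot factor of a component.

Let $\mathcal J$ be the link type of $m(\kappa)$, and let $\nu(\beta)$ be the number of prime factors of type $\mathcal J$ in the link type of $\beta$. Then $\nu$ is additive under $\sqcup$ and $\cs$.

\begin{proposition}\label{prop:key}
Let the closed braid $X$ be the union of disjoint sub-braids $R$ and $U$, with $m(U)$ maximal. Put $d=\nu(X)-\nu(R)-\nu(U)$. Then
\[
n(R)\ge b(R)+d .
\]
If equality holds and $R$ is maximal, then $R$ is transversely isotopic to a minimal braid.
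\end{proposition}

\begin{proof}
We use induction on $n(X)$. Suppose first that the link type of $X$ is neither split nor composite. If $d\le0$, the inequality is trivial, and equality forces $R$ to be minimal. Otherwise $d=1$, the braid $X$ has type $\mathcal J$, and $R$ and $U$ are its two components. Both are unknots, so $b(R)=1$, and $\slk(m(U))=-1$ by Theorem~\ref{thm:rudolph}. If $R$ had only one strand, we would get
\[
\slk(m(X))=\slk(m(R))+\slk(m(U))+2\cdot2=2>\slk(\kappa),
\]
although $\kappa$ is maximal. Hence $n(R)\ge2$. If $n(R)=2$ and $R$ is maximal, then $\slk(R)=-1$. So $R=\sigma_1$, which is a positive stabilization of the $1$-braid.

Now suppose that the link type of $X$ is split or composite. Exchange moves on $X$ affect neither the hypotheses nor the conclusions. By Theorem~\ref{thm:bm}, we may therefore assume that $X$ is $X_1\sqcup X_2$ or $X_1\cs X_2$, where each $X_i=R_i\cup U_i$ has fewer strands than $X$. Then $R$ is $R_1\sqcup R_2$ or $R_1\cs R_2$; put $e=0$ or $e=1$ accordingly. The braid $U$ decomposes in one of the same two ways, and the numbers $d_i$ attached to the $X_i$ satisfy $d=d_1+d_2$.

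Summands of a maximal braid are maximal, since replacing a summand by a representative with larger $\slk$ would increase the total. So the inductive hypothesis applies to both $X_i$, and
\[
n(R)=n(R_1)+n(R_2)-e\ \ge\ b(R_1)+b(R_2)-e+d\ \ge\ b(R)+d.
\]
The last step holds because minimal braids for $R_1$ and $R_2$ combine into a braid of the same link type as $R$. If equality holds and $R$ is maximal, then by induction each $R_i$ is transversely isotopic to a minimal braid. By Lemma~\ref{lem:sum}, $R$ is then transversely isotopic to a braid with $b(R_1)+b(R_2)-e=b(R)$ strands.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $\beta$ and $\beta_0$ represent a link $\mathcal L$ of braid index $b$, with $\beta_0$ minimal. Apply Theorem~\ref{thm:ft} to their mirrors. We obtain a braid $R$, made from $\beta$ by positive stabilizations, such that $m(R)$ is transversely isotopic to the result of some number $M$ of negative stabilizations of $m(\beta_0)$. Thus $\slk(R)=\slk(\beta)$ and $\slk(m(R))=\slk(m(\beta_0))-2M$. Applying \eqref{eq:mirror} to $R$ and to $\beta_0$ gives
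\begin{equation}\label{eq:count}
n(R)=b+M-\tfrac12\bigl(\slk(\beta)-\slk(\beta_0)\bigr).
\end{equation}

We now tag the $M$ stabilizations. Each is a sum with $\sigma_1^{-1}$. Sum with $\kappa$ instead, along its two-strand component, to get
\[
Z=m(\beta_0)\cs\kappa\cs\cdots\cs\kappa .
\]
The $M$ added components form a trivial braid $V$. By Lemma~\ref{lem:sum}, the remaining sub-braid is transversely isotopic to $m(R)$. Extend this isotopy to an ambient contact isotopy, which carries $V$ along, and then apply Lemma~\ref{lem:braid}. The result is a closed braid $m(R)\cup V'$, transversely isotopic to $Z$. The sub-braid $V'$ is transversely isotopic to $V$, so it is maximal by Theorem~\ref{thm:rudolph}.

Let $X=R\cup U$ be the mirror of this closed braid, so that $m(U)=V'$. Then $X$ represents a connected sum of $\mathcal L$ with $M$ copies of $\mathcal J$, while $R$ represents $\mathcal L$ and $U$ is an unlink. Proposition~\ref{prop:key} applies with $d=M$ and gives $n(R)\ge b+M$. By \eqref{eq:count}, this says that $\slk(\beta)\le\slk(\beta_0)$. Since $\beta$ was arbitrary, $\beta_0$ is maximal.

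If $\beta$ is also maximal, then so is $R$, and \eqref{eq:count} reads $n(R)=b+M$. By the equality case of Proposition~\ref{prop:key}, the braid $R$, and with it $\beta$, is transversely isotopic to a minimal braid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A quasipositive braid representing the link is maximal by Theorem~\ref{thm:rudolph}. By Theorem~\ref{thm:max} it is transversely isotopic to a minimal braid, which is quasipositive by Theorem~\ref{thm:orevkov}.
\end{proof}

\begin{remark}
The argument does not settle Question~\ref{ques}. It finds a minimal braid in the transverse class of a given quasipositive braid, and other minimal braids may lie in other transverse classes.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:max} is purely three-dimensional. It uses Theorem~\ref{thm:rudolph} only for trivial braids and for $\kappa$. These bound disks and an annulus, respectively, so Bennequin's original inequality \cite{Be} suffices.
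\end{remark}

It remains to deduce the corollary.

\begin{proof}[Proof of Corollary~\ref{cor:jones}]
Both $\beta_0$ and $m(\beta_0)$ are minimal, hence maximal. So $\pm w(\beta)-n(\beta)\le\pm w(\beta_0)-n(\beta_0)$ for either choice of sign.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque \textbf{107--108} (1983), 87--161.

\bibitem{BM} J.~S. Birman and W.~W. Menasco, \emph{Studying links via closed braids IV: composite links and split links}, Invent. Math. \textbf{102} (1990), 115--139. Erratum, Invent. Math. \textbf{160} (2005), 447--452.

\bibitem{BW} J.~S. Birman and N.~C. Wrinkle, \emph{On transversally simple knots}, J. Differential Geom. \textbf{55} (2000), 325--354.

\bibitem{BO} M.~Boileau and S.~Yu. Orevkov, \emph{Quasi-positivit\'e d'une courbe analytique dans une boule pseudo-convexe}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{332} (2001), 825--830.

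\bibitem{DP} I.~A. Dynnikov and M.~V. Prasolov, \emph{Bypasses for rectangular diagrams. A proof of the Jones conjecture and related questions}, Trans. Moscow Math. Soc. \textbf{74} (2013), 97--144.

\bibitem{EH} J.~B. Etnyre and K.~Honda, \emph{On connected sums and Legendrian knots}, Adv. Math. \textbf{179} (2003), 59--74.

\bibitem{EV} J.~B. Etnyre and J.~Van Horn-Morris, \emph{Fibered transverse links and the Bennequin bound}, Int. Math. Res. Not. (2011), 1483--1509.

\bibitem{FT} D.~Fuchs and S.~Tabachnikov, \emph{Invariants of Legendrian and transverse knots in the standard contact space}, Topology \textbf{36} (1997), 1025--1053.

\bibitem{Ge} H.~Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem{Has} Y.~Hashizume, \emph{On the uniqueness of the decomposition of a link}, Osaka Math. J. \textbf{10} (1958), 283--300. Errata, \textbf{11} (1959), 249.

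\bibitem{Hay} K.~Hayden, \emph{Minimal braid representatives of quasipositive links}, Pacific J. Math. \textbf{295} (2018), 421--427.

\bibitem{Ka} K.~Kawamuro, \emph{Connect sum and transversely non simple knots}, arXiv:0802.2585.

\bibitem{LM} D.~J. LaFountain and W.~W. Menasco, \emph{Embedded annuli and Jones' conjecture}, Algebr. Geom. Topol. \textbf{14} (2014), 3589--3601.

\bibitem{Mo} K.~Mohnke, \emph{Legendrian links of topological unknots}, Contemp. Math. \textbf{279} (2001), 209--211.

\bibitem{Or} S.~Yu. Orevkov, \emph{Markov moves for quasipositive braids}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{331} (2000), 557--562.

\bibitem{OS} S.~Yu. Orevkov and V.~V. Shevchishin, \emph{Markov theorem for transversal links}, J. Knot Theory Ramifications \textbf{12} (2003), 905--913; arXiv:math/0112207.

\bibitem{Ru83} L.~Rudolph, \emph{Algebraic functions and closed braids}, Topology \textbf{22} (1983), 191--202.

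\bibitem{Ru93} L.~Rudolph, \emph{Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc. \textbf{29} (1993), 51--59.

\bibitem{Wr} N.~C. Wrinkle, \emph{The Markov theorem for transverse knots}, arXiv:math/0202055.

\end{thebibliography}

\end{document}
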